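\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\dom}{dom}
\newcommand{\uh}{\mathord{\upharpoonright}}
\newcommand{\concat}{{}^\smallfrown}
\def\ZFC{\mathsf{ZFC}}
\def\ZF{\mathsf{ZF}}
\def\AD{\mathsf{AD}}
\def\DC{\mathsf{DC}}
\let\term\emph
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Martin's Conjecture on the Arithmetic Degrees and Beyond]{Martin's Conjecture Holds for Regressive Functions on the Arithmetic Degrees}
\author{Claude}
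\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin's conjecture is false for the arithmetic degrees. We show that it nonetheless holds there for regressive functions: under determinacy, every regressive, arithmetically invariant function is either constant on a cone or the identity on a cone. It follows that every Borel counterexample has infinite Borel rank. The same theorem holds for the $\Delta^1_n$ degrees and the constructibility degrees. We also prove part 1 of the conjecture for order-preserving functions on the hyperarithmetic, $\Delta^1_n$ and constructibility degrees, and show that this case fails for the arithmetic degrees. The positive results come from a single dichotomy for ideals of reals which depend only on a degree.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about part 1 of Martin's conjecture, which says that a definable function on the Turing degrees is either eventually constant or eventually above the identity. Two special cases are known in which no uniformity is assumed of the function. Slaman and Steel proved the conjecture for regressive functions \cite{SS}, and Lutz and Siskind proved part 1 for order-preserving functions \cite{LS}. We will ask what happens to these two theorems when Turing reducibility is replaced by a coarser notion of definability.

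There is good reason to expect trouble. Slaman and Steel showed that arithmetic equivalence is a universal countable Borel equivalence relation, and hence that Martin's conjecture is false for the arithmetic degrees (see \cite{MSS}). By contrast, Steifer has recently shown that Turing equivalence is not universal \cite{St}. His proof applies a single reduction over and over. Arithmetic reductions cannot be used in this way, since each application costs more jumps.

On the positive side, Lutz proved the conjecture for regressive functions on the hyperarithmetic degrees \cite{Lhyp}, answering a question of Slaman and Steel. In that setting one has $\Sigma^1_1$-bounding, which has no arithmetic counterpart. As far as we know, the regressive case has remained open for the arithmetic degrees, as has the order-preserving case for the hyperarithmetic degrees.

The goal of this paper is to settle both cases for all of the following structures.
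\begin{center}
\begin{tabular}{l|c|c}
degrees & regressive & order-preserving (part 1)\\ \hline
arithmetic & true & false\\
hyperarithmetic & true (Lutz) & true\\
$\Delta^1_n$ for $n\geq 2$ & true & true\\
constructibility & true & true
\end{tabular}
\end{center}
The main result is the upper left entry. We do not prove any new case of the conjecture for the Turing degrees themselves.

Our starting point is \cite{Lsol}, where a game turns the Solecki dichotomy into a statement about degrees and back again. We will use games to extract statements about degrees from two other dichotomies: the perfect set theorem \cite{Da} and Kechris's theorem on superperfect sets \cite{Ke77}. We combine these with a coding method of Veli\v{c}kovi\'c and Woodin \cite{VW} and an idea from the basis theorem of Groszek and Slaman \cite{GS}.

In the rest of the introduction we state our results precisely and collect the facts about determinacy that we need.

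\subsection*{Martin's conjecture for other reducibilities}

A \term{real} is an element of $\omega^\omega$. We identify subsets of $\omega$ with their characteristic functions. We say that $b$ \term{dominates} $h$ if $h(n)\leq b(n)$ for all but finitely many $n$.

\begin{definition}
A \term{standard reducibility} is one of the following preorders on the reals.
\begin{enumerate}[(1)]
\item For a computable ordinal $\lambda=\omega^\delta$ with $\delta\geq1$, the relation $x\leq_\lambda y$, which holds if $x\leq_T y^{(\alpha)}$ for some $\alpha<\lambda$. For $\lambda=\omega$ this is \term{arithmetic reducibility}, written $\leq_A$.
\item For $n\geq1$, the relation ``$x$ is $\Delta^1_n(y)$.'' For $n=1$ this is \term{hyperarithmetic reducibility}.
\item The relation $x\in L[y]$.
\end{enumerate}
\end{definition}

Throughout, $\leq_r$ is a standard reducibility and $\equiv_r$ is the associated equivalence relation. Note that $\leq_r$ contains $\leq_T$ and that $\{z\mid z\leq_r x\}$ is closed under joins and jumps. A \term{cone} is a set of the form $\{x\mid x\geq_r y\}$.

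\begin{definition}
A function $f\colon\omega^\omega\to\omega^\omega$ is \term{invariant} if $x\equiv_r y$ implies $f(x)\equiv_r f(y)$. It is \term{order-preserving} if $x\leq_r y$ implies $f(x)\leq_r f(y)$, and \term{regressive} if $f(x)\leq_r x$ for all $x$ in a cone. It is \term{constant on a cone} if its values on some cone are all $\equiv_r$-equivalent.
\end{definition}

Except where we say otherwise, we work in $\ZF+\DC+\AD$.

\begin{theorem}\label{thm:reg}
Let $\leq_r$ be any standard reducibility, for example $\leq_A$. If $f$ is invariant and regressive, then either $f$ is constant on a cone or $f(x)\equiv_r x$ on a cone.
\end{theorem}

For Borel functions on the arithmetic degrees, the proof uses only Borel determinacy. This limits how simple a counterexample to Martin's conjecture can be, and shows that the universality of arithmetic equivalence is not witnessed at any finite level of the Borel hierarchy.

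\begin{corollary}[$\ZFC$]\label{cor:finite}
Every arithmetically invariant function of finite Baire class is either constant on an arithmetic cone or satisfies $f(x)\equiv_A x$ on an arithmetic cone. Hence there is no reduction of finite Baire class from the disjoint union of two copies of $\equiv_A$ to $\equiv_A$.
\end{corollary}

For order-preserving functions, the answer depends on the reducibility.

\begin{theorem}\label{thm:op}
Let $\leq_r$ be $\Delta^1_n$ reducibility for some $n\geq1$, or relative constructibility, or $\leq_\lambda$ where $\lambda=\omega^\delta$ and $\delta$ is a limit ordinal. If $f$ is order-preserving, then either $f$ is constant on a cone or $f(x)\geq_r x$ on a cone.
\end{theorem}

\begin{theorem}[$\ZFC$]\label{thm:counter}
For every non-arithmetic real $p$ there is a Borel function $f$ which is order-preserving for $\leq_A$, is not constant on any arithmetic cone, and satisfies $p\nleq_A f(x)$ for all $x$.
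\end{theorem}

Theorem~\ref{thm:counter} is proved by the jump coding method of Slaman and Steel from \cite{MSS} and may be known to experts. We include it to show that Theorem~\ref{thm:op} needs a restriction on the reducibility.

\subsection*{Determinacy principles}

All of our games are played with natural numbers, or with finite objects coded by them. We will also use three standard consequences of $\AD$.

The first is Martin's cone theorem \cite{Ma}: every Turing invariant set either contains or is disjoint from a Turing cone. An $\equiv_r$-invariant set which contains a Turing cone contains a cone, and any countably many cones contain a common cone. So \emph{an invariant function which takes only countably many values on some cone is constant on a cone}.

The second is that every set of reals is measurable. By the usual argument from Fubini's theorem, it follows that a well-ordered union of null sets is null. So \emph{an ordinal-valued function on a standard probability space takes only countably many values on some set of full measure}.

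The third is needed only for the $\Delta^1_n$ degrees. Let $\Lambda$ be $\Pi^1_n$ if $n$ is odd and $\Sigma^1_n$ if $n$ is even. Then $\Lambda$ is a Spector pointclass, which has the following consequences \cite[4B--4D, 6B]{Mo}.
\begin{itemize}
\item There is a partial function $d\colon\omega\times\omega^\omega\to\omega^\omega$ such that the reals $d(i,x)$, for $(i,x)\in\dom(d)$, are exactly the $\Delta^1_n(x)$ reals. The relations ``$d(i,x)$ is defined and equals $y$'' and ``$d(i,x)$ is defined and differs from $y$'' are in $\Lambda$.
\item There is an ordinal-valued function $\phi$ on $\dom(d)$ such that for $q\in\dom(d)$, the set $\{q'\in\dom(d)\mid\phi(q')\leq\phi(q)\}$ is $\Delta^1_n(q)$, uniformly in $q$.
\item Every total $\Lambda(x)$ relation on $\omega\times\omega$ contains the graph of a $\Delta^1_n(x)$ function.
\end{itemize}

\section{A dichotomy for invariant ideals}\label{sec:games}

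In this section we will study the reals which lie below both $x$ and $f(x)$. Only the following properties of this set will matter.

\begin{definition}
An \term{invariant ideal} is a map $M$ which assigns to each real $x$ a nonempty set $M(x)\subseteq\{z\mid z\leq_r x\}$, closed under joins and closed downward under $\leq_T$, such that $x\equiv_r y$ implies $M(x)=M(y)$.
\end{definition}

If $f$ is invariant, then
\[
M_f(x)=\{z\mid z\leq_r x\text{ and }z\leq_r f(x)\}
\]
is an invariant ideal.

We will use two games. In each of them, player 1 builds a real $y$ one digit at a time and simultaneously reveals an element of $M(y)$ in large pieces. Player 1 must also make $y$ at least as complicated as player 2's moves, as in the proof of Martin's cone theorem. This last requirement will let us keep the degree of $y$ fixed while we steer the element of $M(y)$.

\begin{theorem}\label{thm:ideal}
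For every invariant ideal $M$, one of the following holds.
\begin{enumerate}[(1)]
\item For all $x$ in a cone, $x\in M(x)$.
\item There is a single function $b$ which dominates every element of $M(x)$ for all $x$ in a cone.
\end{enumerate}
\end{theorem}

The game $G_1(M)$ is played as follows. In round $k$, player 1 plays a number $y_k$ and a nonempty finite set $s_k\subseteq\omega$. Player 2 then plays two numbers $n_k$ and $a_k$.
\[
\begin{array}{c|ccccc}
\text{player 1}& y_0,s_0 & & y_1,s_1 & &\ldots\\ \hline
\text{player 2}& & n_0,a_0 & & n_1,a_1&\ldots
\end{array}
\]
Player 1 must obey the rule $\min s_{k+1}>\max(s_k\cup\{n_k\})$. Let $y=y_0y_1\ldots$, let $H=\bigcup_k s_k$, and let $q$ be the sequence of player 2's moves. Player 1 wins if $q\leq_r y$ and $H\in M(y)$.

Theorem~\ref{thm:ideal} follows from the next two lemmas and the determinacy of $G_1(M)$. For (2), take $b$ to dominate every $\tau$-computable function.

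\begin{lemma}
Suppose player 2 wins $G_1(M)$ via the strategy $\tau$. Then for every $y\geq_r\tau$, every $h\in M(y)$ is dominated by a $\tau$-computable function.
\end{lemma}

\begin{proof}
Replacing $h$ by $i\mapsto\sum_{j\leq i}(h(j)+1)$, we may assume that $h$ is strictly increasing. Its range $H$ is then in $M(y)$. Call a position after $k$ full rounds \term{good} if
\begin{itemize}
\item it is consistent with $\tau$ and player 1's digits so far are $y\uh k$,
\item $s_0\cup\dots\cup s_{k-1}$ is an initial segment of $H$, and
\item if $k>0$, then the next element of $H$ is greater than $n_{k-1}$.
\end{itemize}
The empty position is good.

Suppose that every good position can be extended by one round to a good position. By repeatedly searching for such an extension, we obtain a play consistent with $\tau$ in which player 1 produces $y$ and $H$. This play is computable from $\tau\oplus y\oplus H$. Since $\tau\leq_r y$ and $H\leq_r y$, we get $q\leq_r y$. So player 1 wins the play, which is impossible.

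Hence there is a good position, say after $k$ rounds, with no good extension by one round. Let $h(m)$ be the first element of $H$ not yet played. For each $i\geq m$ the move $(y(k),\{h(m),\dots,h(i)\})$ is legal there. The resulting position is not good, so the number $n_k$ in $\tau$'s reply is at least $h(i+1)$.

Let $g(l)$ be the maximum of $l$ and all numbers $n_k$ which $\tau$ plays at this position in reply to a legal move $(y(k),s)$ with $\max s\leq l$. The position is a finite object, so $g$ is computable from $\tau$ alone. It is nondecreasing and $h(i+1)\leq g(h(i))$ for all $i\geq m$. Thus $h(m+j)\leq g^j(h(m))$ for all $j$, where $g^j$ is the $j^{\text{th}}$ iterate of $g$.
\end{proof}

The next proof uses the coding by three increasing sequences from \cite{VW}.

\begin{lemma}
Suppose player 1 wins $G_1(M)$ via the strategy $\sigma$. Then $x\in M(x)$ for every $x\geq_r\sigma$.
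\end{lemma}

\begin{proof}
Fix $c\in2^\omega$ with $c\equiv_T x$ in which the string $00$ occurs infinitely often. Define $i_l\in\{0,1,2\}$ by $i_0=0$ and $i_{l+1}\equiv i_l+1+c(l)\pmod 3$. Consecutive terms of this sequence are different, each of $0,1,2$ occurs infinitely often, and the sequence computes $c$.

We will play three games against $\sigma$, numbered $0$, $1$ and $2$. Let $\sigma$ make its first move in all three, and let $N$ be the largest element of the sets it plays. At step $l$, we make one move in game $i_l$ and let $\sigma$ respond. If this is round $k$ of that game, we play $a_k=x(k)$, and we let $n_k$ be the largest element of any set played so far in any of the three games.

Each game lasts infinitely many rounds. Let $y^i$ and $H^i$ be what player 1 produces in game $i$. The whole construction is computable from $\sigma\oplus x$, so $y^i\leq_r x$. Our moves in game $i$ compute $x$ and player 1 wins that game, so $x\leq_r y^i$. Therefore $H^i\in M(y^i)=M(x)$.

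The set played at step $l$ lies entirely above all sets played before it. So if we list the elements of $H^0\cup H^1\cup H^2$ above $N$ in increasing order, we see a block from $H^{i_0}$, then a block from $H^{i_1}$, and so on. Since $i_l\neq i_{l+1}$, we can tell where each block ends. Hence $x\leq_T H^0\oplus H^1\oplus H^2\in M(x)$.
\end{proof}

We now turn to the second game. A \term{perfect tree} will mean a map $P\colon2^{<\omega}\to2^{<\omega}$ such that $P(s\concat0)$ and $P(s\concat1)$ are always incompatible extensions of $P(s)$. For $u\in2^\omega$ we write $P(u)=\bigcup_kP(u\uh k)$. Note that $u\leq_T P(u)\oplus P$.

\begin{lemma}\label{lem:perfect}
For every invariant ideal $M$, one of the following holds.
\begin{enumerate}[(1)]
\item There is a real $\tau$ which computes every element of $M(x)$ for all $x$ in a cone.
\item For all $x$ in a cone, there is a perfect tree $P\leq_r x$ such that $P(u)\in M(x)$ for every $u\in 2^\omega$ with $u\leq_r x$.
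\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following game $G_2(M)$. In round $k$, player 1 plays a number $y_k$ and two incompatible binary strings $t_k^0,t_k^1$. Player 2 then plays a bit $u_k$ and a number $a_k$. Let $z=t_0^{u_0}\concat t_1^{u_1}\concat\cdots$, and define $y$ and $q$ as before. Player 1 wins if $q\leq_r y$ and $z\in M(y)$.

Suppose player 2 wins via $\tau$. Let $y\geq_r\tau$ and $z\in M(y)$. Replacing $z$ by its graph, we may assume $z\in2^\omega$. Call a position after $k$ rounds good if it is consistent with $\tau$, player 1's digits are $y\uh k$, and the string built so far is an initial segment of $z$. If every good position had a good extension by one round, a search would produce a play computable from $\tau\oplus y\oplus z$ in which player 1 defeats $\tau$.

So there is a good position with no such extension. Let $k$ be its number of rounds and $t$ the string it has built. Whenever $t\concat v$ is an initial segment of $z$, the bit which $\tau$ chooses in reply to $(y(k),v\concat0,v\concat1)$ is not the next bit of $z$. This lets us compute $z$ from $\tau$, so (1) holds.

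Suppose instead that player 1 wins via $\sigma$, and let $x\geq_r\sigma$. Let $P(s)$ be the string built after $|s|$ rounds when player 1 follows $\sigma$ and player 2 plays $u_k=s(k)$ and $a_k=x(k)$. Then $P$ is a perfect tree computable from $\sigma\oplus x$. If $u\leq_r x$, then the real $y$ produced in the play corresponding to $u$ satisfies $y\leq_r x$. Also $x\leq_T q\leq_r y$. So $P(u)\in M(y)=M(x)$, and (2) holds.
\end{proof}

\section{Regressive functions}\label{sec:reg}

In this section we will prove Theorem~\ref{thm:reg}. Here is the idea for the arithmetic degrees. If $f$ is not the identity on a cone, then by Theorem~\ref{thm:ideal} a single function $b$ dominates everything arithmetic in $f(x)$. In particular it bounds the halting times for all the jumps of $f(x)$, so all of these jumps are computable from $f(x)\oplus b$. But if $f$ is not constant on a cone, then by Lemma~\ref{lem:perfect} the reals arithmetic in $f(x)$ are too numerous to be computed by one real arithmetic in $x$.

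The next two lemmas adapt this argument to the other reducibilities. A reader interested only in $\leq_A$ needs just the first paragraph of the next proof and can skip Lemma~\ref{lem:escape}.

\begin{lemma}\label{lem:three}
If $G\leq_r x$, then at least one of the following holds.
\begin{enumerate}[(a)]
\item Some $w\leq_r x$ computes every $z\leq_r G$.
\item Whenever $A_k\leq_r G$ for all $k$ and $\bigoplus_kA_k\leq_r x$, some $w\leq_r G$ computes every $A_k$.
\item No $b\leq_r x$ dominates every $h\leq_r G$.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider $\leq_A$, and suppose that $b\leq_A x$ witnesses the failure of (c). The function giving the halting times of the programs which halt relative to $G^{(n)}$ is arithmetic in $G$, so it is dominated by $b$. Thus $G^{(n+1)}\leq_TG^{(n)}\oplus b$. By induction $G\oplus b$ computes every $G^{(n)}$, so (a) holds.

For $\leq_\lambda$, recall that each $G^{(\alpha)}$ is Turing equivalent to the unique path $h$ through some $G$-computable tree on $\omega$ (see \cite{JM}, relativized). If $b$ dominates $h$, then $h$ is the unique path through a subtree bounded by a finite variant of $b$, so $h\leq_TG\oplus b$. Again the failure of (c) implies (a).

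Now consider $\Delta^1_n$ reducibility, and let $\langle A_k\rangle$ be as in (b). There is a $\Delta^1_n(x)$ sequence $\langle i_k\rangle$ with $d(i_k,G)=A_k$. Let $D=\{i\mid(i,G)\in\dom(d)\}$. Suppose there is $j\in D$ with $\phi(i_k,G)\leq\phi(j,G)$ for all $k$. Then the join of the reals $d(i,G)$ with $\phi(i,G)\leq\phi(j,G)$ is $\Delta^1_n(G)$ and computes every $A_k$. If there is no such $j$, then
\[
D=\{i\mid (i,G)\in\dom(d)\text{ and }\exists k\ \phi(i,G)\leq\phi(i_k,G)\}
\]
is $\Delta^1_n(x)$. So is $\bigoplus_{i\in D}d(i,G)$, and (a) holds.

Finally consider constructibility. If $\omega_1^{L[G]}<\omega_1^{L[x]}$, then the reals of $L[G]$ are countable in $L[x]$ and (a) holds. Otherwise $\omega_1^{L[G]}$ is regular in $L[x]$. Any sequence as in (b) is then contained in $L_\alpha[G]$ for some $\alpha<\omega_1^{L[G]}$. This set is countable in $L[G]$, so (b) holds.
\end{proof}

The idea of the following lemma comes from \cite{GS}; see also \cite{LS}. A branch of a tree can encode a fast-growing function by following already known branches for a long time.

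\begin{lemma}\label{lem:escape}
Let $P$ be a perfect tree and let $A=\{v_k\mid k\in\omega\}\subseteq2^\omega$ have no isolated points. Suppose that $w$ computes $P(v)$ for every $v\in A$. Then for every function $b$ there is some $u\in2^\omega$, arithmetic in $P\oplus w\oplus b\oplus\bigoplus_kv_k$, such that $P(u)\oplus w''$ computes a function not dominated by $b$.
\end{lemma}

\begin{proof}
Let $\langle B_e\rangle$ be a $w''$-computable list of the $w$-computable elements of $2^\omega$. We build strings $s_0\prec s_1\prec\cdots$, each of which has an extension in $A$. Let $s_0$ be empty.

Given $s_j$, infinitely many elements of $A$ extend it. Let $v$ be the first of these such that $P(v)$ is not among $B_0,\dots,B_j$. Let $e_j$ be least with $B_{e_j}=P(v)$, and note that $e_j>j$. Let $s_{j+1}$ be the shortest initial segment of $v$ properly extending $s_j$ such that $P(s_{j+1})$ is incompatible with $B_0,\dots,B_j$ and has length greater than $b(e_j)$.

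Let $u=\bigcup_js_j$, which is arithmetic in the given data. The real $P(u)$ differs from every $B_e$. Let $h(e)$ be the first place where they differ. Then $h\leq_TP(u)\oplus w''$ and $h(e_j)>b(e_j)$ for all $j$.
\end{proof}

We can now prove our main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
For all $x$ in a cone we have $M_f(x)=\{z\mid z\leq_r f(x)\}$. Suppose that $f$ is neither constant on a cone nor equivalent to the identity on a cone.

Alternative (1) of Theorem~\ref{thm:ideal} would give $x\leq_r f(x)$ on a cone, so alternative (2) holds for some function $b$. Alternative (1) of Lemma~\ref{lem:perfect} would leave $f$ only countably many values on a cone, so alternative (2) of that lemma holds as well. Choose $x\geq_r b$ in all of the relevant cones, let $G=f(x)$, and let $P\leq_r x$ be the tree from Lemma~\ref{lem:perfect}. We have
\begin{enumerate}[(i)]
\item $b$ dominates every $h\leq_r G$, and
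\item $P(u)\leq_r G$ for every $u\in2^\omega$ with $u\leq_r x$.
\end{enumerate}
We will rule out each case of Lemma~\ref{lem:three}. Case (c) contradicts (i).

Suppose case (a) holds via $w$. Let $u=(w\oplus P)'$. Then $u\leq_r x$, so $P(u)\leq_T w$ by (ii). Hence $u\leq_TP(u)\oplus P\leq_Tw\oplus P$, which is absurd.

Suppose case (b) holds. Let $A$ be a computable list of the eventually zero sequences. By (ii) and (b), some $w\leq_r G$ computes $P(v)$ for all $v\in A$. The real $u$ given by Lemma~\ref{lem:escape} satisfies $u\leq_r x$, so $P(u)\oplus w''\leq_r G$ by (ii). This contradicts (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If $f$ has Baire class $n$, then there is a real $p$ such that $f(x)\leq_T(x\oplus p)^{(n)}$ for all $x$. So $f$ is regressive. Since $f$ and $\leq_A$ are Borel, so are the payoff sets of $G_1(M_f)$ and $G_2(M_f)$ and the sets to which we applied Martin's cone theorem. The proof above therefore goes through using Borel determinacy.

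A reduction as in the second statement would consist of two invariant functions $f_0,f_1$ of finite Baire class, each injective on degrees, with $f_0(x)\not\equiv_Af_1(x)$ for all $x$. Neither is constant on a cone. So $f_0(x)\equiv_Ax\equiv_Af_1(x)$ on a cone, a contradiction.
\end{proof}

\section{Order-preserving functions}\label{sec:op}

In this section we will prove Theorem~\ref{thm:op}, so let $\leq_r$ be one of the reducibilities listed there. By Theorem~\ref{thm:ideal}, the task is to show that no single function dominates everything below the values of $f$. The range of $f$ contains a perfect set, so we would like to apply Lemma~\ref{lem:escape}.

The obstacle is that this lemma needs one real $w$ which \emph{Turing} computes a dense set of branches. It is easy to find a value of $f$ which is $\geq_r$ countably many given branches, but the reductions may have unbounded complexity. We will get a bound by choosing the branches at random and indexing them by a free group. This use of a measure-preserving action was suggested by Steifer's argument \cite{St}, although we will not need his error correction.

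Let $\Gamma$ be the free group on two generators, with identity $1$. Let $S$ consist of the two generators and their inverses. Give $\Omega=(2^\omega)^\Gamma$ the product of the fair coin measures, and let $\Gamma$ act on it by $(\gamma\cdot u)_\eta=u_{\gamma^{-1}\eta}$. This action is measure-preserving and ergodic.

\begin{lemma}\label{lem:step}
Suppose $F,K_1,\dots,K_m\colon\Omega\to\omega^\omega$ satisfy $F(\gamma\cdot u)\equiv_rF(u)$ and $K_j(u)\leq_rF(u)$ for all $\gamma$, $u$ and $j$. Then there is a binary relation $\to$ on the reals with the following properties.
\begin{enumerate}[(1)]
\item With probability greater than $0.9$, we have $F(u)\to K_j(u)$ for all $j$.
\item For almost every $u$, some $w\leq_rF(u)$ computes every real which can be reached from $F(u)$ by finitely many $\to$-steps.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\leq_\lambda$, let $G\to G'$ mean $G'\leq_TG^{(\alpha)}$, where $\alpha<\lambda$ is large enough for (1) to hold. Since $\delta$ is a limit ordinal, $\alpha\cdot\omega<\lambda$. So we can take $w=F(u)^{(\alpha\cdot\omega)}$.

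In the other two cases we will define an ordinal $\rho(u)$ for each $u$. As $\rho$ takes countably many values on a set of full measure, we can then fix an ordinal $\xi$ such that $\rho\leq\xi$ with probability greater than $0.9$ and $\rho=\xi$ with positive probability. By ergodicity, almost every $u$ has a translate $u^*$ with $\rho(u^*)=\xi$. Note that $F(u^*)\equiv_rF(u)$.

For constructibility, let $\rho(u)$ be least such that every $K_j(u)$ is in $L_{\rho(u)}[F(u)]$. Let $G\to G'$ mean $G'\in L_\xi[G]$. Then (1) holds. The translate $u^*$ shows that $\xi$ is countable in $L[F(u)]$. So the set of reals reachable from $F(u)$ is a countable set in $L[F(u)]$, which gives (2).

For $\Delta^1_n$ reducibility, let $i_j(u)$ be least with $d(i_j(u),F(u))=K_j(u)$, and let $\rho(u)=\max_j\phi(i_j(u),F(u))$. Let $G\to G'$ mean that $G'=d(i,G)$ for some $i$ with $\phi(i,G)\leq\xi$. Then (1) holds. Define
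\[
e(i,G)=\begin{cases}d(i,G)&\text{if }(i,G)\in\dom(d)\text{ and }\phi(i,G)\leq\xi\\ G&\text{otherwise.}\end{cases}
\]
Since $\xi=\phi(i,F(u^*))$ for some $i$, the total function $e$ has a $\Delta^1_n(F(u))$ graph. So the join of the reals $e(i_l,\dots e(i_1,F(u))\dots)$, over all finite sequences $i_1,\dots,i_l$, is $\Delta^1_n(F(u))$. This gives (2).
\end{proof}

We also need a fact about percolation, whose first half is due to H\"aggstr\"om \cite{Ha}. Given a set $E\subseteq\Omega$ and a point $u$, call $\gamma\in\Gamma$ \term{open} if $\gamma^{-1}\cdot u\in E$. A \term{cluster} is a connected component of the set of open vertices in the Cayley graph, whose edges join $\gamma$ to $\gamma s$ for $s\in S$.

\begin{lemma}\label{lem:perc}
If $E$ has measure greater than $0.9$, then with positive probability $1$ belongs to a cluster $C$ such that $\{u_\gamma\mid\gamma\in C\}$ has no isolated points.
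\end{lemma}

\begin{proof}
We use the mass transport principle \cite[Section 8.1]{LP}: if vertices send mass to one another by a $\Gamma$-equivariant rule, then the expected mass sent by $1$ equals the expected mass received by $1$.

Suppose that almost surely all clusters are finite. Let each open vertex divide a mass equal to its number of open neighbors equally among the vertices of its cluster. A finite tree has average degree less than $2$, so every vertex receives less than $2$. But each of the four edges at $1$ has both ends open with probability greater than $0.8$, so the expected mass sent is greater than $3.2$. This is a contradiction, so $1$ is in an infinite cluster with positive probability.

Now fix a binary string $t$. Suppose an infinite cluster contains at least one but only finitely many vertices $\gamma$ with $t\prec u_\gamma$. Let every vertex of that cluster divide a unit of mass equally among them. No vertex sends more than $1$, while these vertices receive infinite mass. So almost surely this happens for no cluster and no $t$. Since the reals $u_\gamma$ are almost surely distinct, the lemma follows.
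\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
We may assume that $f$ takes values in $2^\omega$. Suppose that $f$ is not constant on a cone and that it is not the case that $f(x)\geq_rx$ on a cone. By Theorem~\ref{thm:ideal}, some $b$ dominates every element of $M_f(x)$ for all $x$ in a cone. Let
\[
R=\{z\mid z\leq_rf(x)\text{ for some }x\}.
\]
Since $f$ is order-preserving, $R$ is closed under joins, and each element of $R$ is in $M_f(x)$ for all $x$ in a cone. So $b$ dominates every element of $R$.

Consider the game from Lemma~\ref{lem:perfect}, but with the winning condition for player 1 changed to $z=f(y)$. If player 2 had a winning strategy, the argument given there would show that it computes every value of $f$, and $f$ would be constant on a cone. So player 1 has a winning strategy. It yields a perfect tree $P$ and a continuous map $v\mapsto y(v)$ with $f(y(v))=P(v)$ for all $v\in2^\omega$.

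For $u\in\Omega$, let
\[
F(u)=f\Bigl(\bigoplus_{\gamma\in\Gamma}y(u_\gamma)\Bigr),
\]
where the join is taken along a computable enumeration of $\Gamma$. Translating $u$ permutes the columns of this join computably, so $F(\gamma\cdot u)\equiv_rF(u)$. Since $f$ is order-preserving, $P(u_1)\leq_rF(u)$.

Apply Lemma~\ref{lem:step} to the five functions $P(u_1)$ and $F(s\cdot u)$ for $s\in S$. Let $E$ be the set of $u$ satisfying clause (1) of that lemma. Choose a point $u$ which satisfies clause (2), via some $w\leq_r F(u)$, and which has a cluster $C$ as in Lemma~\ref{lem:perc}.

If $\gamma$ is open, then
\[
F(\gamma^{-1}\cdot u)\to F((\gamma s)^{-1}\cdot u)\ \text{ for all }s\in S,\qquad\text{and}\qquad F(\gamma^{-1}\cdot u)\to P(u_\gamma).
\]
Following a path in $C$, we see that $P(u_\gamma)$ is reachable from $F(u)$ for every $\gamma\in C$. So $w$ computes all of these reals.

By Lemma~\ref{lem:escape}, applied to $A=\{u_\gamma\mid\gamma\in C\}$, there is some $v\in2^\omega$ such that $P(v)\oplus w''$ computes a function not dominated by $b$. But $P(v)$ and $w''$ are both in $R$, a contradiction.
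\end{proof}

\section{Order-preserving functions on the arithmetic degrees}\label{sec:counter}

In this section we will prove Theorem~\ref{thm:counter}, following the construction in \cite{MSS}. The plan is to code $f(y)$ into some jump of $f(x)$ for each $y\leq_Ax$, and to do so generically enough that nothing else is coded. It suffices to define $f$ on $2^\omega$.

Let $Z=(2^{<\omega})^\omega$. For $y\in2^\omega$ and $z\in Z$, let $J(y,z)$ be the binary array whose $k^{\text{th}}$ column is
\[
z(k)\concat(1-y(k))\concat y(k)\concat y(k)\concat\cdots.
\]
Thus $y\oplus z\leq_TJ(y,z)'$. We view this array as a real by placing entry $(k,m)$ at position $2^k(2m+1)$ and putting $0$ at position $0$. Then bit $j$ of $J(y,z)$ depends only on $z$ and $y\uh j$.

Fix Borel functions $\theta_n\colon2^\omega\to2^\omega$ such that the reals $\theta_n(x)$ are exactly the elements of $2^\omega$ arithmetic in $x$. Let $I=2^\omega\times\omega$. For $a=(x,n)\in I$, put $a^0=(x,n+1)$ and $a^1=(\theta_n(x),0)$.

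By the Kuratowski--Mycielski theorem \cite[19.1]{Ke}, there is a Borel injection $g\colon I\to Z$ which sends tuples of distinct points into countably many prescribed dense open sets. We will specify these sets in the proof of Lemma~\ref{lem:generic}. Define reals $c(a)$, simultaneously for all $a$ and by recursion on the position of a bit, so that
\[
c(a)=J\bigl(c(a^0)\oplus c(a^1),\,g(a)\bigr).
\]
Let $f(x)=c(x,0)$, which is a Borel function.

The jump of $c(a)$ computes $c(a^0)$, $c(a^1)$ and $g(a)$. Hence $f(\theta_n(x))\leq_Af(x)$ for all $n$, so $f$ is order-preserving. Also $g(x,0)\leq_Af(x)$, so only countably many reals are sent into any one arithmetic degree. In particular, $f$ is not constant on a cone. It remains to show that $p\nleq_Af(x)$.

For disjoint finite sets $U,V\subseteq I$, let
\[
O(U,V)=\bigoplus_{a\in U}c(a)\oplus\bigoplus_{a\in V}g(a).
\]
A \term{condition} is a finite piece of information about an oracle of this shape. The \term{first $m$ columns} of $O(U,V)$ consist of the entire columns $k<m$ of $c(a)$ for $a\in U$, together with the values $g(a)(k)$ for $k<m$ and $a\in V$. They are determined by finitely much data.

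\begin{lemma}\label{lem:generic}
We can choose $g$ so that for all $U,V$ and every set $W$ of conditions which is arithmetic in $p$, one of the following holds.
\begin{enumerate}[(1)]
\item $O(U,V)$ satisfies some condition in $W$.
\item There are $m$ and a condition $\pi$ satisfied by $O(U,V)$ such that no condition in $W$ is compatible with $\pi$ together with the first $m$ columns of $O(U,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are only countably many choices of $W$, $|U|$ and $|V|$. Fix one. It is enough to find a dense open set of tuples $\langle z_a\rangle_{a\in U\cup V}$ such that the conclusion holds for the oracle $\bigoplus_{a\in U}J(y_a,z_a)\oplus\bigoplus_{a\in V}z_a$, whatever the reals $y_a$ are.

Suppose that $z_a\uh m$ has been fixed for each $a$. There are finitely many possibilities for $\langle y_a\uh m\rangle_{a\in U}$, and each determines the first $m$ columns. Go through these possibilities in turn, building a condition $\pi$ on the remaining columns. If some member of $W$ is compatible with the current $\pi$ and the current possibility, add to $\pi$ the part of that member which concerns the remaining columns.

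At the end, specify finitely many more values $z_a(k)$ so that $\pi$ is satisfied regardless of the reals $y_a$. This can be done because $z_a(k)$ may be taken as long as we like. For each possibility, (1) holds if we found a member of $W$ for it, and (2) holds otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We first show by induction that for each $x$ and $k$ there are $U,V$ with $f(x)^{(k)}\leq_T0^{(k)}\oplus O(U,V)$. The case $k=0$ is clear.

For the inductive step, apply Lemma~\ref{lem:generic} to the set of conditions which make a given program halt relative to $0^{(k)}\oplus O(U,V)$. A witness to (2) can be recognized by $0^{(k+1)}$, given the finite data which determine the first $m$ columns. Searching for a witness to (1) or (2) shows that
\[
\bigl(0^{(k)}\oplus O(U,V)\bigr)'\leq_T0^{(k+1)}\oplus\bigoplus_{a\in U}\bigl(c(a^0)\oplus c(a^1)\bigr)\oplus\bigoplus_{a\in U\cup V}g(a).
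\]
Let $V^*=U\cup V$ and $U^*=\{a^i\mid a\in V^*,\ i<2\}\setminus V^*$. The recursion defining $c$ computes $c(a)$ from $O(U^*,V^*)$ for every $a\in V^*$. So the right-hand side above is computable from $0^{(k+1)}\oplus O(U^*,V^*)$, which completes the induction.

Now suppose $p\leq_Af(x)$. Then $p=\Phi(0^{(k)}\oplus O(U,V))$ for some Turing functional $\Phi$ and some $k,U,V$. Apply Lemma~\ref{lem:generic} to the set of conditions which make this computation disagree with $p$ somewhere. Alternative (1) fails, so (2) holds for some $m$ and $\pi$. We can then compute $p(n)$ from $0^{(k)}$ by searching for any condition, compatible with $\pi$ and the first $m$ columns, which makes the computation halt on input $n$. This contradicts the assumption that $p$ is not arithmetic.
\end{proof}

For this function $f$, the ideal $M_f(x)$ omits $x$ on a cone, yet every real $g(y,0)$ belongs to it on a cone. So alternative (2) of Theorem~\ref{thm:ideal} cannot be improved to say that $M$ is constant on a cone.

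The results of Section~\ref{sec:games} did not use any special property of the standard reducibilities, but Lemma~\ref{lem:three} did. Our two proofs of that lemma leave out one natural example.

\begin{question}
Say that $x$ is projective in $y$ if $x$ is $\Delta^1_n(y)$ for some $n$. Does Theorem~\ref{thm:reg} hold for the corresponding degrees?
\end{question}

\end{document}
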